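# A short proof that strongly self-absorbing C\*-algebras are 𝒵-stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Winter's theorem that every strongly self-absorbing C\*-algebra absorbs the Jiang–Su algebra. Two explicit formulas produce an exact solution of the defining relations of the dimension drop algebra $Z_{n,n+1}$ in a tensor power of any simple, unital, infinite-dimensional C\*-algebra. No Cuntz comparison is needed.

## 1. Introduction

A separable unital C\*-algebra $\mathcal D\neq\mathbb C$ is *strongly self-absorbing* if there is an isomorphism $\mathcal D\to\mathcal D\otimes\mathcal D$ approximately unitarily equivalent to $x\mapsto x\otimes1$ [TW]. Tensor products are minimal, homomorphisms preserve adjoints, $\mathcal Z$ is the Jiang–Su algebra, and
$$Z_{p,q}=\{F\in C([0,1],M_p\otimes M_q): F(0)\in M_p\otimes1,\ F(1)\in1\otimes M_q\}.$$

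**Theorem A** (Winter [W]). *Every strongly self-absorbing C\*-algebra $\mathcal D$ satisfies $\mathcal D\cong\mathcal D\otimes\mathcal Z$.*

We deduce this from the following statement.

**Theorem B.** *Let $A$ be a simple, unital, infinite-dimensional C\*-algebra and let $n\ge2$. For some $m$ there is a unital homomorphism $Z_{n,n+1}\to A^{\otimes(m+1)}$.*

### Previous proofs

Dadarlat and Rørdam [DR] proved Theorem A when $\mathcal D$ has a nontrivial projection. I know of two proofs of the general case.

Winter [W] merges commuting order zero maps on $M_2$ into one map $\varphi$ whose *defect* $1-\varphi(1)$ is an elementary tensor. He shows that this defect is small in the Cuntz semigroup, passes from $M_2$ to $M_{2^k}$, and applies a criterion of Rørdam and Winter [RW].

A recent preprint of OpenAI [O] proves the much more general result that the infinite tensor power of every separable unital C\*-algebra without characters is $\mathcal Z$-stable. Its first stage constructs a full square-zero element and can be skipped for simple algebras. Its second stage uses Cuntz comparison and [RW] to map $Z_{2,3}$ unitally into a tensor power. Absorption then comes from the main theorem of Dadarlat and Toms [DT].

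### What is new

The contribution is the proof, not the statements. It replaces each main step of the earlier arguments by a direct formula or removes the need for it.

| Step | [W] | [O] | This paper |
|---|---|---|---|
| Merge commuting matrix cones | A universal C\*-algebra, analysed through a chain of quotients (2.2–2.4) | A simplex of embeddings over a cube | The two-variable formula (2) |
| Absorb the defect | Cuntz semigroup estimates using the approximately inner flip (Section 1), then conversion to exact relations | Cuntz comparison, then conversion to exact relations | The element (4), which satisfies the relations exactly |
| Get beyond $M_2$ | A second tensor power and a further comparison (3.1) | The Dadarlat–Toms theorem | Not needed, as the formulas work for every $n$ |

The idea of making defects multiply is Winter's, and Lemma 1 is an explicit substitute for [W, 2.2–2.4]. The orthogonality used in (4) goes back to [DR] and [W, 1.3], and it also appears in [O].

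Section 3 contains the whole argument. The one specialised input is a presentation of $Z_{n,n+1}$, which is part of the criterion of [RW] used by both earlier proofs. We give a short proof of it in Section 4, so that only the basic facts (F1)–(F3) below are taken from the literature.

## 2. Standard facts and notation

**(F1)** A strongly self-absorbing algebra $\mathcal D$ is simple and satisfies $\mathcal D\cong\mathcal D^{\otimes k}\cong\mathcal D^{\otimes\infty}$ for all $k\ge1$ [TW, 1.6 and 1.11]. It is infinite-dimensional because $\mathcal D\cong\mathcal D\otimes\mathcal D$ and $\mathcal D\ne\mathbb C$.

**(F2)** The algebra $\mathcal Z$ is simple, and it is the closure of an increasing union of unital subalgebras isomorphic to algebras $Z_{p,q}$ with $p,q$ coprime [JS]. A separable unital C\*-algebra $B$ is $\mathcal Z$-stable if $\mathcal Z$ embeds unitally into the central sequence algebra $B_\omega\cap B'$ ([R, Theorem 7.2.2]; see also [TW, Theorem 2.2]).

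**(F3)** (Glimm's lemma; see [KR, Proposition 4.10].) If a C\*-algebra $H$ has an irreducible representation of dimension at least $k$, then there is a nonzero homomorphism $\gamma:C_0([0,1),M_k)\to H$.

For such a $\gamma$ there is a compactly supported function $h\ge0$ on $[0,1)$ with $\gamma(he_{11})\neq0$, since the elements $he_{11}$ generate the domain as a closed ideal.

If $A$ is simple, unital and infinite-dimensional and $0\ne a\in A_+$, then (F3) applies to $H=\overline{aAa}$ for every $k$. Indeed, the image of an irreducible representation $\pi$ of $A$ contains no nonzero compact operator. So $\pi(a)$ has infinite rank, and $H$ acts irreducibly on the closure of its range.

We also use the elementary fact that, for a nonzero positive element $d$ of a simple unital C\*-algebra, there are finitely many $y_i$ with $\sum_i y_i^*dy_i=1$.

Fix $n\geq2$. Let
$$\mathcal C=\{g\in C([0,1],M_n):g(1)\in\mathbb C1\}$$
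be the unitization of the cone $C_0([0,1),M_n)$. Define $f,e\in\mathcal C$ by
$$f(t)=t1,\qquad e(t)=(1-t)e_{11}.$$

**Proposition P** (Rørdam–Winter). *Let $\beta:\mathcal C\to B$ be a unital homomorphism, and suppose that $v\in B$ satisfies*
$$v^*v=\beta(f),\qquad\beta(e)v=v.\tag{1}$$
*Then there is a unital homomorphism $Z_{n,n+1}\to B$.*

This is [RW, Proposition 5.1, (iii)⇒(iv)], in the form given in [T, Proposition 5.6]. The order zero map there is $x\mapsto\beta((1-f)x)$, and its defect is $\beta(f)$.

## 3. The proof

**Lemma 1.** *There is a unital homomorphism $\Delta:\mathcal C\to\mathcal C\otimes\mathcal C$ such that*
$$\Delta(f)=f\otimes f,\qquad1-\Delta(e)\le2(1-e)\otimes1.$$

*Proof.* The algebra $\mathcal C\otimes\mathcal C$ consists of the continuous functions $F:[0,1]^2\to M_n\otimes M_n$ with $F(1,t)\in1\otimes M_n$ and $F(s,1)\in M_n\otimes1$ for all $s,t$.

The unitary group of $M_n\otimes M_n$ is connected. Hence there is a continuous path of unital homomorphisms $\rho_\lambda:M_n\to M_n\otimes M_n$, for $\lambda\in[0,1]$, with $\rho_0(x)=1\otimes x$ and $\rho_1(x)=x\otimes1$. For $(s,t)\neq(1,1)$ put
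$$\Delta(g)(s,t)=\rho_{\lambda(s,t)}\big(g(st)\big),\qquad\lambda(s,t)=\min\Big\{1,\frac{2(1-s)}{1-st}\Big\}.\tag{2}$$

If $g(1)=c1$, then $\|\Delta(g)(s,t)-c1\|=\|g(st)-c1\|$. So $\Delta(g)$ extends continuously to $(1,1)$ with value $c1$. The boundary conditions hold because $\lambda(1,t)=0$ and $\lambda(s,1)=1$. Thus $\Delta$ is a unital homomorphism into $\mathcal C\otimes\mathcal C$, and $\Delta(f)(s,t)=st1=(f\otimes f)(s,t)$.

We check the inequality pointwise. If $s\le\frac12$, then $\lambda(s,t)=1$, so
$$\Delta(e)(s,t)=(1-st)e_{11}\otimes1\ge e(s)\otimes1.$$
If $s\ge\frac12$, then $2(1-e(s))\ge1$. In both cases the inequality follows. ∎

**Proof of Theorem B.** We construct $\beta$ and $v$ satisfying (1).

*Step 1: choices in $A$.* By (F3) there are a unital homomorphism $\gamma:\mathcal C\to A$ and a compactly supported $h\ge0$ on $[0,1)$ with $a:=\gamma(he_{11})\ne0$. Choose a continuous $\kappa:[0,1]\to[0,1]$ that vanishes on the support of $h$ and has $\kappa(1)=1$. Define a unital homomorphism $\alpha:\mathcal C\to A$ by $\alpha(g)=\gamma(g\circ\kappa)$, and put $b=\alpha(f)^{1/2}$. Then
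$$\alpha(e)a=a,\qquad ba=0.$$
Now make three choices, in this order.

- By simplicity, choose $x_1,\dots,x_N\in aA$ with $\sum_jx_j^*x_j=1$. Then $bx_j=0$.
- By (F3) for $M_N$, choose $z_1,\dots,z_N\in\overline{aAa}$ and $d\ne0$ with $z_j^*z_k=\delta_{jk}d$. (Take the images of $h'e_{j1}$ for a suitable function $h'\ge0$.) Then $\alpha(e)z_j=z_j$.
- By simplicity, choose $y_1,\dots,y_m\in A$ with $\sum_iy_i^*dy_i=1$.

*Step 2: the map $\beta$.* Define unital homomorphisms $\beta_k:\mathcal C\to A^{\otimes(k+1)}$ by $\beta_0=\alpha$ and $\beta_{k+1}=(\beta_k\otimes\alpha)\circ\Delta$. By Lemma 1 and induction, $\beta:=\beta_m$ satisfies
$$\beta(f)=(b^2)^{\otimes(m+1)},\qquad1-\beta(e)\le2^m(1-\alpha(e))\otimes1^{\otimes m}.\tag{3}$$

*Step 3: the element $v$.* Number the tensor factors $0,1,\dots,m$, and put
$$v=\sum_{i=1}^mv_i,\qquad v_i=\sum_{j=1}^Nz_jy_ib\otimes b^{\otimes(i-1)}\otimes x_jb\otimes b^{\otimes(m-i)}.\tag{4}$$

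For $l\ne i$, every term of $v_l^*v_i$ has an element $bx_jb=0$ in factor $i$. Hence $v_l^*v_i=0$. Since $z_j^*z_k=\delta_{jk}d$ and $\sum_jx_j^*x_j=1$, we also have
$$v_i^*v_i=b\,y_i^*dy_i\,b\otimes(b^2)^{\otimes m}.$$
Summing over $i$ gives $v^*v=(b^2)^{\otimes(m+1)}=\beta(f)$.

Finally, $(1-\alpha(e))z_j=0$ for all $j$. The inequality in (3) therefore gives $v^*(1-\beta(e))v=0$, and so $\beta(e)v=v$. Thus (1) holds, and Proposition P completes the proof. ∎

**Proof of Theorem A.** By (F1) and Theorem B, $Z_{n,n+1}$ maps unitally into $\mathcal D$ for every $n\ge2$. Given coprime $p,q$, choose $n\ge2$ with $p\mid n$ and $q\mid n+1$. Unital embeddings $M_p\to M_n$ and $M_q\to M_{n+1}$ induce a unital embedding $Z_{p,q}\to Z_{n,n+1}$. So $Z_{p,q}$ also maps unitally into $\mathcal D$.

Write $\mathcal Z=\overline{\bigcup_kE_k}$ as in (F2), and let $B=\mathcal D^{\otimes\infty}$. Choose a unital homomorphism $\theta_k$ from $E_k$ into the $k$-th tensor factor of $B$. For $x\in\bigcup_kE_k$, the sequence $(\theta_k(x))_k$ is defined for large $k$, bounded by $\|x\|$, and asymptotically central.

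This defines a contractive unital homomorphism $\bigcup_kE_k\to B_\omega\cap B'$. It extends to $\mathcal Z$, and the extension is injective because $\mathcal Z$ is simple. By (F2), $\mathcal D\cong B$ is $\mathcal Z$-stable. ∎

## 4. Appendix: proof of Proposition P

This section reproves a published result and is included only for completeness.

*A model of $Z_{n,n+1}$.* Let $I=\{g\in\mathcal C:g(0)=0\}$. This is the closed ideal generated by the central element $f$. Index the rows and columns of $M_{n+1}(\mathcal C)$ by $0,\dots,n$, and define a unital homomorphism
$$\iota:\mathcal C\to M_{n+1}(\mathcal C),\qquad\iota(g)=\begin{pmatrix}g&0\\0&g(0)\end{pmatrix}.$$
Here $g$ is the $(0,0)$ entry, and $g(0)$ is read as an $n\times n$ block of scalar multiples of $1_{\mathcal C}$. Put
$$E=M_{n+1}(I)+\iota(\mathcal C).$$

Then $E$ consists of the continuous $G:[0,1]\to M_{n+1}\otimes M_n$ with $G(1)\in M_{n+1}\otimes1$ and $G(0)\in\sigma(M_n)$, where
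$$\sigma(x)=e_{00}\otimes x+(0\oplus x)\otimes1.$$
The unital embedding $\sigma$ is unitarily conjugate to $x\mapsto1\otimes x$. Join the conjugating unitary, at $t=0$, to the identity, at $t=1$. Conjugating by this path and exchanging the two tensor factors shows that $E\cong Z_{n,n+1}$.

*A unital homomorphism $E\to B$.* Let $v=u\beta(f)^{1/2}$ be the polar decomposition in $B^{**}$. The projection $P=u^*u$ is the support of $\beta(f)$. It therefore commutes with $\beta(\mathcal C)$ and acts as a unit on $\beta(I)$.

From $\beta(e)u=u$ and $0\le f\le1-e$ we get $\beta(f)u=0$, so $Pu=0$. In particular, $\beta(g)u$ depends only on $g(0)$. Put
$$u_0=P,\qquad u_i=\beta\big((1-f)e_{i1}\big)u\quad(1\le i\le n).$$
The preceding observations give $u_i^*u_j=\delta_{ij}P$ for $0\le i,j\le n$. They also give, for $g\in\mathcal C$,
$$\beta(g)u_0=u_0\beta(g),\qquad\beta(g)u_j=\sum_{i=1}^ng(0)_{ij}\,u_i\quad(1\le j\le n).\tag{5}$$

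Since $u_i^*u_j=\delta_{ij}P$, the formula
$$\psi(G)=\sum_{i,j=0}^nu_i\,\beta(G_{ij})\,u_j^*$$
defines a homomorphism on $M_{n+1}(I)$. Its values lie in $B$, because $u_i\beta(f)^{1/2}\in B$ and $f^{1/2}\mathcal Cf^{1/2}$ is dense in $I$.

We have $\iota(g)\in M_{n+1}(I)$ exactly when $g\in I$, and in that case $\psi(\iota(g))=P\beta(g)P=\beta(g)$. Hence
$$G+\iota(g)\longmapsto\psi(G)+\beta(g)$$
is a well-defined, unital, adjoint-preserving linear map $E\to B$. By (5), $\beta(g)\psi(G)=\psi(\iota(g)G)$ for all $g\in\mathcal C$ and $G\in M_{n+1}(I)$. This identity and its adjoint show that the map is multiplicative. ∎
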